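\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title[The Verigin problem without relaxation]{The Verigin problem with phase transition: distributional solutions without relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kubin, Laux and Marveggio constructed relaxed solutions of the Verigin problem with phase transition, in which the phase indicator takes values in $[0,1]$. We prove that their minimizing movement scheme always yields a solution whose phases are sets of finite perimeter, in every dimension $d\ge2$ and for every pressure exponent $m\ge1$. In the whole space the discrete phases converge strongly, also in the vacuum region, with no assumption on the discrete densities. In a smooth bounded convex domain with $m>(d-1)/2$, the same holds for all but one value of the coupling constant. Examples show that neither the exceptional value nor convexity can be ignored.

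\medskip\noindent
\textbf{MSC 2020:} 35R35, 49Q22, 49Q20, 76S05, 35D30.
\end{abstract}

\maketitle

\section{Introduction}

The Verigin problem with phase transition describes two compressible phases that flow through a porous medium $\Omega\subset\R^d$ and exchange mass across their interface. Let $\rho$ be the density, $\uu$ the velocity, and $E(t)$ the region occupied by the denser phase. Fix $m\ge1$ and $\lambda>0$, and put $p=\rho^m$. With unit surface tension, the system is
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho+\Div(\rho\uu)=0,\quad \rho\uu=-\nabla p&\text{in }\Omega\setminus\partial E,\\
[\![\rho]\!]V=[\![\rho\uu\cdot\nu_E]\!],\quad p^{\ins}-p^{\out}=H_E+\lambda,\quad[\![f'(\rho)-\chi_E]\!]=0&\text{on }\Omega\cap\partial E,
\end{cases}
\end{equation}
with no flux and a right contact angle on $\partial\Omega$. Here $V$ is the normal velocity, $H_E$ is the mean curvature (positive for balls), and
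\[
f(s)=s\log s\quad\text{if }m=1,\qquad f(s)=\frac{s^m}{m-1}\quad\text{if }m>1.
\]

Classical solutions were studied by Pr\"uss and Simonett \cite{PS}. The only long-time existence result known to us is due to Kubin, Laux and Marveggio \cite{KLM}. They observed that \eqref{eq:system} is the Wasserstein gradient flow of
\[
\E(\rho,E)=P(E)+\int_\Omega f(\rho)\dd x+\int_E(\lambda-\rho)\dd x,
\]
and applied the scheme of Jordan, Kinderlehrer and Otto \cite{JKO} to obtain approximations $(\rho^h,E^h)$. Their solutions are \emph{relaxed}: $\chi_E$ is replaced by the weak-$*$ limit $\chi\in[0,1]$ of $\chi_{E^h}$. They show that $\chi$ is an indicator function on $\{\rho>0\}$ if $\Omega=\R^d$, $d\ge3$, and $(\rho^h\wedge1)^{d/(d-1)}$ are uniformly Muckenhoupt weights. This last hypothesis turns out to be incompatible with finite mass (Remark~\ref{rem:A1}), so the relaxation had not been removed in any case.

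We remove it. Theorem~\ref{thm:main} gives a solution with genuine phases for all $d\ge2$, all $m\ge1$ and all Lipschitz domains. This solution also satisfies Darcy's law in the bulk and the continuity of the chemical potential $f'(\rho)-\chi_E$. Theorem~\ref{thm:strong} shows that $\chi_{E^h}$ converges strongly in $L^1(\Omega\times(0,T))$ when $\Omega=\R^d$, again for all $d$ and $m$, and gives a corresponding result in convex domains. Theorem~\ref{thm:examples} shows that in a general bounded domain strong convergence is false, even on $\{\rho>0\}$.

The existence proof rests on the fact that the limiting mass flux is minus the absolutely continuous part of $D(\rho^m)$. It therefore depends on $\rho$ alone, and the phase may be chosen at each time along its own subsequence. For strong convergence we prove that the density determines the phase. Two phases compatible with one density can differ only along interfaces lying in vacuum. We show that they have the same first variation as their intersection, and then exclude such interfaces by a dilation in $\R^d$ and by instability in convex domains.

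Several ingredients come from earlier work. Deducing the convergence of perimeters from minimality is Luckhaus' idea \cite{Luckhaus}, used for \eqref{eq:system} in \cite{KLM}. The sharp dissipation rate comes from De Giorgi's interpolation \cite{AGS}, as in \cite{CL,KLM}. For the Stefan problem with Gibbs--Thomson law, Rossi and Savar\'e \cite{RS} eliminate the phase by minimization, and R\"oger \cite{Roger} combines time-dependent subsequences with the locality of mean curvature. We use locality in the form proved by Menne \cite{Menne}. The instability argument follows Sternberg and Zumbrun \cite{SZ}.

Section~\ref{sec:results} states the results. Sections~\ref{sec:discrete} and~\ref{sec:compact} treat a single step of the scheme and sequences of such steps. The three theorems are proved in Sections~\ref{sec:existence}--\ref{sec:examples}. The appendix records two results from geometric measure theory.

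\medskip
\paragraph{\bfseries Notation.}
Throughout, $d\ge2$ and $\Omega$ is a connected open set with the strong local Lipschitz property \cite{AF}. This includes $\R^d$, half-spaces and bounded Lipschitz domains. The perimeter $P(F)$ and the reduced boundary $\partial^*F$ are taken relative to $\Omega$, and $\nu_F$ is the outer normal. For $b\in BV(\Omega)$ we write $Db=\nabla b\,\mathcal L^d+D^sb$, and $b^{\ins},b^{\out}$ are the traces on a reduced boundary. For standard facts on $BV$ we refer to \cite{AFP,Maggi}.

Let $\T$ be the space of $\xi\in C^1_c(\R^d;\R^d)$ with $\xi\cdot\nu_\Omega=0$ a.e.\ on $\partial\Omega$. Since $\xi\cdot D\chi_\Omega=0$, the flow $\Phi_s$ of $\xi$ preserves $\Omega$. The derivative of $P(\Phi_s(F))+\lambda|\Phi_s(F)|$ at $s=0$ is
\[
L_F(\xi):=\int_{\partial^*F}(\Div\xi-\nu_F\cdot\nabla\xi\,\nu_F)\dd\Hd+\lambda\int_F\Div\xi\dd x.
\]

\section{Minimization problem and main results}\label{sec:results}

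Let $K$ be the set of probability densities $\rho\ge0$ on $\Omega$ with $f(\rho)\in L^1(\Omega)$ and $M(\rho):=\int|x|^2\rho\dd x<\infty$. Put
\[
J_\rho(F):=P(F)+\lambda|F|-\int_F\rho\dd x,\qquad
\F(\rho):=\min_F\E(\rho,F)=\int_\Omega f(\rho)\dd x+\min J_\rho.
\]
We have $-1\le\min J_\rho\le J_\rho(\emptyset)=0$, so every minimizer $E$ of $J_\rho$ satisfies
\begin{equation}\label{eq:perbound}
P(E)+\lambda|E|\le1.
\end{equation}
The inequality $s\log s\ge-s|x|-e^{-|x|}$ gives $\F(\rho)\ge-C-M(\rho)^{1/2}$.

Given $\bar\rho\in K$ and $\tau>0$, a \emph{step} of length $\tau$ from $\bar\rho$ is a minimizer $(\rho,E)$, with $\rho\in K$ and $E\subset\Omega$, of
\begin{equation}\label{eq:step}
\frac1{2\tau}W_2^2(\rho,\bar\rho)+\E(\rho,E).
\end{equation}
Steps exist by the direct method. A \emph{discrete flow} starts from $\rho^h_0=\rho_0\in K$ and takes for $(\rho^h_n,E^h_n)$ any step of length $h$ from $\rho^h_{n-1}$. We set
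\[
(\rho^h(t),E^h(t)):=(\rho^h_n,E^h_n)\qquad\text{for }t\in((n-1)h,nh].
\]
Up to a time shift by $h$, this is the scheme of \cite{KLM}. No initial set enters.

Let $\Pi$ be the convex conjugate of $f$, that is, $\Pi(a)=e^{a-1}$ if $m=1$ and $\Pi(a)=(\frac{m-1}ma_+)^{m/(m-1)}$ if $m>1$. Then $\Pi=(\Pi')^m$ and $\Pi'(f'(s))=s$. Define
\[
\Theta(s):=s/e\quad\text{if }m=1,\qquad
\Theta(s):=\big(s^{\frac{m-1}m}-\tfrac{m-1}m\big)_+^{\frac m{m-1}}\quad\text{if }m>1,
\]
so that $\Theta(\Pi(a+1))=\Pi(a)$. The function $\Theta$ is $1$-Lipschitz, and for $s>0$
\begin{equation}\label{eq:Theta}
0\le\Theta(s)<s,\qquad s\le C(1+\Theta(s)),\qquad s^{1/m}\le C(1+s-\Theta(s)).
\end{equation}
The last bound follows from $\Pi(a+1)-\Pi(a)\ge\Pi'(a)$ and $\Pi'(a+1)\le C(1+\Pi'(a))$.

\begin{definition}\label{def:adm}
Let $\rho\in K$, $p=\rho^m$ and $E\subset\Omega$. The pair $(\rho,E)$ is \emph{admissible} if:
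\begin{enumerate}
\item[(a)] $E$ minimizes $J_\rho$;
\item[(b)] $p\in BV(\Omega)$, $D^sp\ll|D\chi_E|$, and $I(\rho):=\int_{\{\rho>0\}}|\nabla p|^2/\rho\dd x<\infty$;
\item[(c)] $g:=\Theta(p)\chi_E+p\chi_{\Omega\setminus E}$ belongs to $W^{1,1}(\Omega)$;
\item[(d)] $\int_\Omega\nabla p\cdot\xi\dd x=L_E(\xi)-\int_\Omega p\Div\xi\dd x$ for all $\xi\in\T$.
\end{enumerate}
\end{definition}

Since $g=\Pi(f'(\rho)-\chi_E)$, condition (c) is the weak form of the continuity of the chemical potential. Condition (d) contains the Young--Laplace law and the angle condition. Indeed, an admissible pair satisfies $|\nabla g|\le|\nabla p|$ a.e., and taking traces in (c) and integrating by parts in (d) gives
\begin{equation}\label{eq:interface}
p^{\out}=\Theta(p^{\ins})\ \text{ a.e. on }\partial^*E,\qquad
L_E(\xi)=\int_{\partial^*E}(p^{\ins}-p^{\out})\,\xi\cdot\nu_E\dd\Hd.
\end{equation}

\begin{theorem}\label{thm:main}
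Let $m\ge1$, $\lambda,T>0$ and $\rho_0\in K$. Every sequence of discrete flows with $h\to0$ has a subsequence for which there are densities $\rho(t)\in K$, sets $E(t)\subset\Omega$ and a vector field $\uu$, all measurable in $(x,t)$, with the following properties.
\begin{enumerate}
\item[(i)] $\rho^h\to\rho$ in $L^r(0,T;L^1\cap L^m(\Omega))$ for all $r<\infty$, and $\E(\rho^h(t),E^h(t))\to\E(\rho(t),E(t))$ for a.e.\ $t$.
\item[(ii)] For a.e.\ $t$, the pair $(\rho(t),E(t))$ is admissible, $\rho\uu=-\nabla p$, and $\chi_{E(t)}$ is a cluster point of $\chi_{E^h(t)}$ in $L^1(\Omega)$.
\item[(iii)] For all $\eta\in C_c^\infty(\R^d\times[0,T))$,
\[
-\int_0^T\!\!\int_\Omega\rho\,(\partial_t\eta+\uu\cdot\nabla\eta)\dd x\dd t=\int_\Omega\rho_0\,\eta(\cdot,0)\dd x.
\]
\item[(iv)] For a.e.\ $s<t$,
\[
\E(\rho(t),E(t))+\int_s^t\!\!\int_\Omega\rho|\uu|^2\dd x\dd t'\le\E(\rho(s),E(s)).
\]
For a.e.\ $t$ the same holds with $s=0$ and $\F(\rho_0)$ on the right-hand side.
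\end{enumerate}
\end{theorem}

Integrated in time, (d) is the distributional Young--Laplace law of \cite{KLM} with $\chi=\chi_E$. Their optimal dissipation relation follows from (d), (iv) and Young's inequality, because $\F(\rho_0)\le\E(\rho_0,E_0)$ for every set $E_0$.

\begin{theorem}\label{thm:strong}
Assume one of the following:
\begin{enumerate}
\item[(A)] $\Omega$ is a cone, for instance $\R^d$ or a half-space, and $m\ge1$;
\item[(B)] $\Omega$ is smooth, bounded and convex, $m>(d-1)/2$, and $\lambda|\Omega|\ne1$.
\end{enumerate}
Then for each $\rho\in K$ there is, up to null sets, at most one $E$ such that $(\rho,E)$ is admissible. Along the subsequence of Theorem~\ref{thm:main},
\[
\chi_{E^h}\to\chi_E\ \text{ in }L^1(\Omega\times(0,T)),\qquad P(E^h(\cdot))\to P(E(\cdot))\ \text{ in }L^1(0,T).
\]
\end{theorem}

\begin{theorem}\label{thm:examples}
In each of the following cases there are $\rho_0$, $T$, a set $U$ carrying all the mass, and discrete flows such that $\chi_{E^h}\overset{*}{\rightharpoonup}\frac12\chi_U$ in $L^\infty(\Omega\times(0,T))$:
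\begin{enumerate}
\item[(i)] $\Omega$ is any bounded Lipschitz domain, $m\ge1$, and $\lambda|\Omega|=1$;
\item[(ii)] $d=m=2$, $\Omega$ is a suitable smooth dumbbell, and $\lambda$ is a suitable constant with $\lambda|\Omega|>1$.
\end{enumerate}
\end{theorem}

Thus, in a smooth bounded convex domain with $m>(d-1)/2$, strong convergence holds for all data and all choices of minimizers if and only if $\lambda|\Omega|\ne1$. This covers every $m$ when $d=2$ and every $m>1$ when $d=3$. We do not know whether the restriction on $m$ in (B) is needed. We also make no claim about uniqueness of solutions or equality in (iv).

\begin{remark}\label{rem:A1}
An $A_1$ weight $w\not\equiv0$ on $\R^d$ is never integrable. Applying the $A_1$ condition on large balls centred at the origin gives $w(x)\ge c|x|^{-d}$ for a.e.\ large $x$. Since $(\rho\wedge1)^{d/(d-1)}\le\rho$, no probability density satisfies the Muckenhoupt hypothesis of \cite[Theorem 2]{KLM}. Theorem~\ref{thm:strong}(A) gives a stronger conclusion without it.
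\end{remark}

\section{Time-discrete problem}\label{sec:discrete}

\begin{lemma}[Euler--Lagrange equations]\label{lem:EL}
Let $(\rho,E)$ be a step of length $\tau$ from $\bar\rho$. Then $(\rho,E)$ is admissible and $g$ is continuous in $\Omega$. The optimal map from $\rho$ to $\bar\rho$ is $\mathrm{Id}-\tau\uu$, where $\rho\uu=-\nabla p$. In particular $I(\rho)=W_2^2(\rho,\bar\rho)/\tau^2$. Moreover,
\begin{gather}
|D^sp|\le C(1+g)|D\chi_E|,\label{eq:jump}\\
\int_\Omega\varphi\dd|D\chi_E|\le\int_\Omega(|\nabla\varphi|+\lambda\varphi)\dd x
\quad\text{for continuous }0\le\varphi\in W^{1,1}(\Omega).\label{eq:trace}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: variations of the set.} Keeping $\rho$ fixed in \eqref{eq:step} gives (a). Let $G\subset\Omega$ be open, with finite measure and perimeter. Since $\rho\ge0$,
\[
P(E)\le P(E\cup G)+\lambda|G|\le P(E)-|D\chi_E|(G)+P(G)+\lambda|G|.
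\]
Taking $G=\{\varphi>s\}$ and integrating in $s$ proves \eqref{eq:trace}.

\emph{Step 2: variations of the density.} We adapt the usual optimality condition \cite[Chapter 8]{Sant} to possibly unbounded domains. Let $\gamma$ be an optimal plan from $\rho$ to $\bar\rho$, and put
\[
\mu=f'(\rho)-\chi_E\in[-\infty,\infty),\qquad c(x,y)=|x-y|^2/(2\tau).
\]
Consider the countably many sets $B=B_r(z_0)\cap\{\mu<a\}$ with rational $r,z_0,a$. Let $N$ be the union of those that are null, and fix one with $|B|>0$. Let $A$ be a bounded Borel subset of $\{(x,y):1/k\le\rho(x)\le k\}$ with $\gamma(A)>0$. Denote by $\gamma_A$ the normalized restriction of $\gamma$ to $A$, and by $\alpha_1,\alpha_2$ its marginals.

For small $\varepsilon>0$, the plan $\gamma+\varepsilon(|B|^{-1}\chi_B\otimes\alpha_2-\gamma_A)$ has second marginal $\bar\rho$ and first marginal $\rho+\varepsilon(|B|^{-1}\chi_B-\alpha_1)\in K$. We use this density and $E$ as a competitor, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. The difference quotients of $f$ are monotone, and we obtain
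\[
\int\big(\mu(x)+c(x,y)\big)\dd\gamma_A\le\int\Big(a+\sup_{z\in B}c(z,y)\Big)\dd\gamma_A.
\]
As $A$ is arbitrary, the integrands are ordered $\gamma$-a.e. Varying $B$, we find a set $S$ of full $\gamma$-measure, on which $\rho(x)>0$ and $x\in\Omega\setminus N$, such that
\[
\mu(x)+c(x,y)\le\mu(z)+c(z,y)\qquad\text{for all }(x,y)\in S,\ z\in\Omega\setminus N.
\]

Define $\bar\mu(z):=\sup_{(x,y)\in S}\{\mu(x)+c(x,y)-c(z,y)\}$. Then $\bar\mu+|z|^2/(2\tau)$ is convex and $-\infty<\bar\mu\le\mu$ on $\Omega\setminus N$. Hence $\bar\mu$ is finite and locally Lipschitz in $\Omega$. For $(x,y)\in S$ we have $\bar\mu(x)=\mu(x)$, and $x$ minimizes $\bar\mu+c(\cdot,y)$. So $y=x-\tau\uu(x)$ holds $\gamma$-a.e., with $\uu:=-\nabla\bar\mu$.

The set $\{\rho=0\}$ is null if $m=1$, and on it $\bar\mu+\chi_E\le0$ a.e.\ if $m>1$. Therefore, a.e.\ in $\Omega$,
\[
\rho=\Pi'(\bar\mu+\chi_E),\qquad p=\Pi(\bar\mu+1)\chi_E+\Pi(\bar\mu)\chi_{\Omega\setminus E},\qquad g=\Pi(\bar\mu).
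\]
It follows that $g$ is locally Lipschitz, $p\in BV_{\rm loc}(\Omega)$, $\nabla p=-\rho\uu$, and $I(\rho)=W_2^2(\rho,\bar\rho)/\tau^2$. The jump of $p$ is $\Pi(\bar\mu+1)-\Pi(\bar\mu)$, so \eqref{eq:Theta} gives \eqref{eq:jump}. Also $0\le g\le p$ and
\begin{equation}\label{eq:gradg}
\|\nabla g\|_{L^1}\le\|\nabla p\|_{L^1}\le I(\rho)^{1/2}.
\end{equation}
This proves (c). By \eqref{eq:perbound}, \eqref{eq:jump} and \eqref{eq:trace},
\begin{equation}\label{eq:BV}
|Dp|(\Omega)\le C\big(1+\|p\|_{L^1}+I(\rho)^{1/2}\big),
\end{equation}
which proves (b).

\emph{Step 3: inner variations.} As in \cite{KLM}, we compare with $((\Phi_s)_\#\rho,\Phi_s(E))$, where $\Phi_s$ is the flow of $\xi\in\T$. The transport term is at most $\int c(\Phi_s(x),y)\dd\gamma$, with equality at $s=0$, and this bound has derivative $\int\rho\uu\cdot\xi$ at $s=0$. The term $\int_E\rho$ is unchanged, and $\int f(\rho)$ has derivative $-\int p\Div\xi$. Hence
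\[
\int_\Omega\rho\uu\cdot\xi\dd x+L_E(\xi)-\int_\Omega p\Div\xi\dd x=0,
\]
which is (d).
\end{proof}

\section{Compactness}\label{sec:compact}

All passages to the limit are reduced to the following statement, in which time does not appear.

\begin{proposition}\label{prop:compact}
Let $(\rho_k,E_k)$ be steps, of arbitrary lengths and from arbitrary densities, such that
\[
\sup_k\Big(M(\rho_k)+\int_\Omega f(\rho_k)\dd x+I(\rho_k)\Big)<\infty.
\]
Then there is an admissible pair $(\rho,E)$ with $I(\rho)\le\liminf_kI(\rho_k)$ such that, along a subsequence,
\begin{gather*}
\rho_k\to\rho\ \text{ in }L^1\cap L^m,\qquad\F(\rho_k)\to\F(\rho),\qquad\nabla p_k\rightharpoonup\nabla p\ \text{ in }L^1,\\
\chi_{E_k}\to\chi_E\ \text{ in }L^1,\qquad P(E_k)\to P(E).
\end{gather*}
\end{proposition}

\begin{proof}
We first pass to a subsequence along which $I(\rho_k)$ tends to its lower limit.

\emph{Step 1: the densities.} The functions $p_k$ are bounded in $L^1$. By \eqref{eq:gradg} and the Sobolev inequality, $g_k$ is bounded in $L^{d/(d-1)}$. By \eqref{eq:Theta}, $p_k\le2Cg_k$ wherever $p_k>2C$, so $p_k$ is also bounded in $L^{d/(d-1)}$. By \eqref{eq:BV} we may assume $\rho_k\to\rho$ a.e. The second moments give tightness, and hence $\rho_k\to\rho$ in $L^a$ for $1\le a<md/(d-1)$. In particular $p_k\to p$ in $L^1$.

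It follows that $\int f(\rho_k)\to\int f(\rho)$. For $m=1$ we use here the bound $|f(s)|\le Cs^a+s|x|+e^{-|x|}$ with $a>1$, and the convergence $|x|\rho_k\to|x|\rho$ in $L^1$.

\emph{Step 2: the sets.} By \eqref{eq:perbound} we may assume $\chi_{E_k}\to\chi_E$ a.e., so that $\int_{E_k}\rho_k\to\int_E\rho$. For every $F$,
\[
J_\rho(E)\le\liminf_kJ_{\rho_k}(E_k)\le\limsup_kJ_{\rho_k}(E_k)\le\lim_kJ_{\rho_k}(F)=J_\rho(F).
\]
This proves (a). The choice $F=E$ gives $\F(\rho_k)\to\F(\rho)$ and $P(E_k)+\lambda|E_k|\to P(E)+\lambda|E|$. Both summands are lower semicontinuous, so each converges. Hence $\chi_{E_k}\to\chi_E$ in $L^1$ and $|D\chi_{E_k}|\overset*\rightharpoonup|D\chi_E|$. By Reshetnyak's theorem \cite[Theorem 2.39]{AFP}, $L_{E_k}(\xi)\to L_E(\xi)$ for all $\xi\in\T$.

\emph{Step 3: the flux.} Write $\nabla p_k=\sqrt{\rho_k}\,\mathbf v_k$ with $\|\mathbf v_k\|_{L^2}^2=I(\rho_k)$, and assume $\mathbf v_k\rightharpoonup\mathbf v$ in $L^2$. Then $\nabla p_k\rightharpoonup\sqrt\rho\,\mathbf v$ in $L^1$. In particular $|\nabla g_k|\le|\nabla p_k|$ is equi-integrable. Since $g_k\to g$ in $L^1$, we obtain (c).

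The measures $D^sp_k$ converge weakly-$*$ to $\sigma:=Dp-\sqrt\rho\,\mathbf v\,\mathcal L^d$. For $l>0$, \eqref{eq:jump} gives
\[
|D^sp_k|\le C(1+l)|D\chi_{E_k}|+C(g_k-l)_+|D\chi_{E_k}|.
\]
By \eqref{eq:trace}, the last measure has mass at most
\[
\varepsilon(l):=C\sup_k\int_{\{g_k>l\}}(|\nabla p_k|+\lambda g_k)\dd x,
\]
and $\varepsilon(l)\to0$ as $l\to\infty$ by equi-integrability. The convergence of the perimeter measures now yields
\[
|\sigma|(O)\le C(1+l)|D\chi_E|(O)+\varepsilon(l)\qquad\text{for every open }O\subset\Omega.
\]
So $\sigma\ll|D\chi_E|$. Therefore $\sigma=D^sp$ and $\sqrt\rho\,\mathbf v=\nabla p$. This proves (b), with $I(\rho)\le\|\mathbf v\|_{L^2}^2\le\lim_kI(\rho_k)$. Finally, every term in (d) passes to the limit.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: existence of distributional solutions}\label{sec:existence}

\subsection{Convergence of the densities}
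Minimality gives
\[
\frac1{2h}W_2^2(\rho^h_n,\rho^h_{n-1})\le\F(\rho^h_{n-1})-\F(\rho^h_n).
\]
Summing and using the lower bound on $\F$, we get $W_2^2(\rho^h_n,\rho_0)\le C(1+W_2(\rho^h_n,\rho_0))$ for $nh\le T+1$. With $I^h(t):=I(\rho^h(t))$, Lemma~\ref{lem:EL} then yields
\begin{gather*}
\sup_{t\le T}\Big(M(\rho^h(t))+\int_\Omega|f(\rho^h(t))|\dd x\Big)+\int_0^TI^h\dd t\le C,\\
W_2(\rho^h(t),\rho^h(s))\le C\sqrt{|t-s|+h}.
\end{gather*}
By the refined Arzel\`a--Ascoli theorem \cite[Proposition 3.3.1]{AGS}, along a subsequence $\rho^h(t)$ converges narrowly to some $\rho(t)\in K$ for every $t$.

By Fatou's lemma, $\liminf_hI^h(t)<\infty$ for a.e.\ $t$. For such $t$, Proposition~\ref{prop:compact} shows that $p(t)\in BV(\Omega)$ and
\begin{equation}\label{eq:lscI}
I(\rho(t))\le\liminf_{h\to0}I^h(t).
\end{equation}

\begin{lemma}\label{lem:measure}
Let $\Psi^h\ge0$ be measurable functions on $(0,T)$. Suppose that, for a.e.\ $t$, $\Psi^h(t)\to0$ along every subsequence on which $I^h(t)$ is bounded. Then $\Psi^h\to0$ in measure.
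\end{lemma}

\begin{proof}
For each $l$ we have $(\Psi^h\wedge1)\chi_{\{I^h\le l\}}\to0$ a.e., while $|\{I^h>l\}|\le C/l$.
\end{proof}

By Proposition~\ref{prop:compact}, the lemma applies to
\[
\Psi^h(t)=\|\rho^h(t)-\rho(t)\|_{L^1\cap L^m}+|\F(\rho^h(t))-\F(\rho(t))|.
\]
These functions are uniformly bounded. So they tend to zero in $L^r(0,T)$ for all $r<\infty$ and, along a further subsequence which we now fix, almost everywhere.

\subsection{Velocity field and transport equation}
The function $\nabla p(x,t)$ is measurable, being the a.e.\ limit of spatial mollifications of $Dp(t)$. Put $\uu:=-\nabla p/\rho$ on $\{\rho>0\}$ and $\uu:=0$ elsewhere. Then $\rho\uu=-\nabla p$ and $\int\rho|\uu|^2\dd x=I(\rho)$.

For a bounded vector field $\zeta$, Lemma~\ref{lem:measure} applies to
\[
\Psi^h(t)=\Big|\int_\Omega(\nabla p^h-\nabla p)\cdot\zeta\dd x\Big|,
\]
which is bounded in $L^2(0,T)$. Hence $\rho^h\uu^h\rightharpoonup\rho\uu$ in $L^1(\Omega\times(0,T))$, where $\uu^h$ is the velocity from Lemma~\ref{lem:EL}.

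Let $\eta_n=\eta(\cdot,(n-1)h)$. By Lemma~\ref{lem:EL} and Taylor's formula,
\[
\Big|\int_\Omega(\rho^h_n-\rho^h_{n-1})\eta_n\dd x-h\int_\Omega\rho^h_n\uu^h_n\cdot\nabla\eta_n\dd x\Big|\le CW_2^2(\rho^h_n,\rho^h_{n-1}).
\]
The right-hand sides sum to $O(h)$. Summing by parts and letting $h\to0$ proves (iii).

\subsection{Selection of the phase}
Let $(h_k)$ be the fixed subsequence, and let $X$ be the Polish space $L^1(\Omega;\{0,1\})$. The set
\[
\mathcal S:=\bigcup_{l\ge1}\bigcap_{j\ge1}\bigcup_{k\ge j}\Big\{(t,\chi)\in(0,T)\times X:\ I^{h_k}(t)\le l,\ \|\chi-\chi_{E^{h_k}(t)}\|_{L^1}<\tfrac1j\Big\}
\]
is Borel. By Fatou's lemma and Proposition~\ref{prop:compact}, its section at $t$ is nonempty for a.e.\ $t$. By the same proposition, $(\rho(t),E)$ is admissible whenever $(t,\chi_E)\in\mathcal S$. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris} provides a Lebesgue measurable map $t\mapsto\chi_{E(t)}$ whose graph lies in $\mathcal S$. This proves (ii). Since $\E(\rho(t),E(t))=\F(\rho(t))$, it also completes (i).

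\subsection{Energy dissipation}
For $t=(n-1)h+\tau$ with $0<\tau\le h$, let $\tilde\rho^h(t)$ be the density of a step of length $\tau$ from $\rho^h_{n-1}$. Put
\[
\tilde I^h(t):=I(\tilde\rho^h(t))=W_2^2(\tilde\rho^h(t),\rho^h_{n-1})/\tau^2.
\]
We apply \cite[Lemma 3.1.2 and Theorem 3.1.4]{AGS} to $\F$. The distance $W_2(\tilde\rho^h(t),\rho^h_{n-1})$ is nondecreasing in $\tau$, so $\tilde I^h$ is measurable, and
\begin{equation}\label{eq:DG}
\F(\rho^h_n)+\frac12\int_{(n-1)h}^{nh}(I^h+\tilde I^h)\dd t\le\F(\rho^h_{n-1}).
\end{equation}
Moreover $W_2(\tilde\rho^h(t),\rho^h(t))\le C\sqrt h$ and $\F(\tilde\rho^h(t))\le\F(\rho_0)$. Proposition~\ref{prop:compact} therefore gives \eqref{eq:lscI} for $\tilde I^h$ as well. We sum \eqref{eq:DG} over $\lceil s/h\rceil<n\le\lceil t/h\rceil$. Fatou's lemma and the a.e.\ convergence of the energies then give (iv). \qed

\section{Proof of Theorem~\ref{thm:strong}: strong compactness of the phases}\label{sec:strong}

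It suffices to prove the uniqueness assertion. Once it is known, Proposition~\ref{prop:compact} shows that Lemma~\ref{lem:measure} applies to
\[
\Psi^h(t)=\|\chi_{E^h(t)}-\chi_{E(t)}\|_{L^1}+|P(E^h(t))-P(E(t))|,
\]
which is uniformly bounded by \eqref{eq:perbound}.

So let $(\rho,E)$ and $(\rho,\tilde E)$ be admissible, and put $F:=E\cap\tilde E$. By symmetry it is enough to show that $F=E$.

\subsection{The first variation of the intersection}
The next lemma holds in every Lipschitz domain.

\begin{lemma}\label{lem:cap}
The set $F$ minimizes $J_\rho$, and $L_F(\xi)=L_E(\xi)$ for all $\xi\in\T$.
\end{lemma}

\begin{proof}
Minimality follows from $J_\rho(E\cap\tilde E)+J_\rho(E\cup\tilde E)\le J_\rho(E)+J_\rho(\tilde E)$.

\emph{Step 1: the interfaces agree outside the vacuum.} In this step, statements hold up to $\Hd$-null sets. By (b), $p$ has no Cantor part, and its jump set $\Gamma$ lies in $\partial^*E\cap\partial^*\tilde E$. By \eqref{eq:Theta} and \eqref{eq:interface}, at a point of $\partial^*E$ either $p^{\out}<p^{\ins}$ or both traces vanish. The same is true for $\tilde E$. On $\Gamma$, both normals therefore point to the side where $p$ is smaller. Since $\partial^*F\subset\partial^*E\cup\partial^*\tilde E$, we conclude that
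\begin{equation}\label{eq:dry}
\Gamma\subset\partial^*F,\qquad\nu_F=\nu_E\ \text{ on }\Gamma,\qquad p^{\ins}=p^{\out}=0\ \text{ on }\partial^*F\setminus\Gamma.
\end{equation}
The last bound in \eqref{eq:Theta} also gives
\[
\int_\Gamma\rho^{\ins}\dd\Hd\le C\big(P(E)+|Dp|(\Omega)\big)<\infty.
\]

\emph{Step 2: $L_F$ is a measure carried by $\Gamma$.} Fix $l>0$ and let $v:=(\rho-l)_+$, which is a Lipschitz function of $p$. We apply the chain rule to $v$, and the product rule to $(v\wedge j)\chi_F$ with $j\to\infty$. By \eqref{eq:dry}, neither function jumps outside $\Gamma$. Hence $v,\,v\chi_F\in BV(\Omega)$ and
\[
|Dv|+|D(v\chi_F)|\le C_l|\nabla p|\chi_{\{\rho>l\}}\mathcal L^d+2\rho^{\ins}\,\Hd\llcorner\Gamma=:\omega_l.
\]

Let $\Phi_s$ be the flow of $\xi\in\T$. Every $b\in BV(\Omega)$ satisfies
\begin{equation}\label{eq:flow}
\int_\Omega|b\circ\Phi_{-s}-b|\dd x\le|s|e^{C|s|}\int_\Omega|\xi|\dd|Db|.
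\end{equation}
For smooth $b$ this follows by integrating along the flow, and in general by strict approximation. The minimality of $F$ and $\rho\le l+v$ give
\[
sL_F(\xi)+o(s)\ge-\int_\Omega(l+v)\,|\chi_F\circ\Phi_{-s}-\chi_F|\dd x.
\]
For all $x,y$ we have
\[
v(x)|\chi_F(y)-\chi_F(x)|\le|(v\chi_F)(y)-(v\chi_F)(x)|+|v(y)-v(x)|.
\]
We apply \eqref{eq:flow} to $\chi_F$, $v\chi_F$ and $v$, and let $s\to0$ from both sides. This gives
\begin{equation}\label{eq:Lbound}
|L_F(\xi)|\le\int_\Omega|\xi|\dd\big(l|D\chi_F|+\omega_l\big).
\end{equation}

So on $C^1_c(\Omega;\R^d)$ the functional $L_F$ is represented by a vector measure $\Lambda$, and $|\Lambda|\le l|D\chi_F|+\omega_l$ for every $l>0$. Letting $l\to0$ gives $|\Lambda|(\partial^*F\setminus\Gamma)=0$. Also $|\Lambda|(\{\rho\le l\}\setminus\partial^*F)=0$ for every $l$, and letting $l\to\infty$ gives $|\Lambda|(\Omega\setminus\partial^*F)=0$. Therefore $\Lambda\ll\Hd\llcorner\Gamma$.

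\emph{Step 3: identification.} By Step 2 and \eqref{eq:interface}, the unit density varifolds of $\partial^*F$ and $\partial^*E$ have the first variations
\[
\Lambda-\lambda\nu_F\Hd\llcorner\partial^*F\qquad\text{and}\qquad(p^{\ins}-p^{\out}-\lambda)\nu_E\Hd\llcorner\partial^*E.
\]
By Theorem~\ref{thm:Menne}, their densities agree a.e.\ on $\Gamma$. Since $\nu_F=\nu_E$ there,
\[
\Lambda=(p^{\ins}-p^{\out})\nu_E\Hd\llcorner\Gamma.
\]
Thus $L_F=L_E$ on $C^1_c(\Omega;\R^d)$.

For general $\xi\in\T$, write $\xi=\zeta\xi+(1-\zeta)\xi$ with $\zeta\in C_c^\infty(\Omega;[0,1])$, and let $\zeta\uparrow1$. The contributions of $(1-\zeta)\xi\in\T$ tend to zero, by \eqref{eq:Lbound} and \eqref{eq:interface}.
\end{proof}

\subsection{Cones}
Assume (A), with the vertex at the origin. Take $\zeta\in C_c^\infty(\R^d)$ equal to $1$ near $0$. The fields $\xi_R(x)=\zeta(x/R)x$ belong to $\T$, and their gradients converge boundedly to the identity as $R\to\infty$. By \eqref{eq:perbound} and Lemma~\ref{lem:cap},
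\[
(d-1)\big(P(E)-P(F)\big)+d\lambda|E\setminus F|=0.
\]
On the other hand, $J_\rho(E)=J_\rho(F)$ means that
\[
P(E)-P(F)+\lambda|E\setminus F|=\int_{E\setminus F}\rho\dd x.
\]
Eliminating the perimeters gives
\[
\lambda|E\setminus F|+(d-1)\int_{E\setminus F}\rho\dd x=0.
\]
Hence $F=E$.

\subsection{Convex domains}
Assume (B).

\emph{Step 1: integrability.} Let $w:=(1+g)^{1-1/(2m)}$. Since $\rho^m\le C(1+g)$ and $|\nabla g|\le|\nabla p|$, we have $\int|\nabla w|^2\le CI(\rho)$. So $w\in H^1(\Omega)$, and $\rho\le Cw^{2/(2m-1)}$. Because $2m-1>d-2$, the Sobolev embedding gives $\rho\in L^q(\Omega)$ for some finite $q>d$. Put $\alpha=1-d/q$.

\emph{Step 2: regularity up to the boundary.} Let $A\in\{E,F\}$. By minimality and H\"older's inequality, for all balls $B_r$ with $r\le1$,
\begin{equation}\label{eq:almost}
P(A)\le P(G)+Cr^{d-1+\alpha}\qquad\text{whenever }G\triangle A\subset B_r\cap\Omega.
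\end{equation}
In particular $|D\chi_A|(B_r)\le Cr^{d-1}$.

Let $\mathsf r$ be the reflection across $\partial\Omega$ along normal lines, defined in a collar. Extend $A$ by reflection to a set $A^*$, which has no perimeter on $\partial\Omega$. Extend the Euclidean metric of $\Omega$ by its pull-back under $\mathsf r$. The resulting metric is Lipschitz, because $D\mathsf r$ is orthogonal on $\partial\Omega$. Given a competitor $G$ for $A^*$ in a small ball, we apply \eqref{eq:almost} to $G\cap\Omega$ and to the reflection of $G\setminus\overline\Omega$, and add the two inequalities. This shows that $A^*$ is an almost minimizer of the perimeter of the extended metric, so Theorem~\ref{thm:Simmons} applies.

Let $Z\subset\overline\Omega$ be the compact set of points that are singular for $E^*$ or $F^*$. It is empty if $d\le7$, and otherwise has dimension at most $d-8$. At a regular point on $\partial\Omega$, the tangent half-space of $A^*$ is invariant under $D\mathsf r$. Hence
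\[
S_A:=(\partial A^*\cap\overline\Omega)\setminus Z
\]
is a $C^{1,\alpha/4}$ hypersurface with boundary, which meets $\partial\Omega$ orthogonally.

\emph{Step 3: maximum principle.} Near a point of $S_E\cap S_F\cap\Omega$, the sets $F\subset E$ are subgraphs of $C^1$ functions $\psi_F\le\psi_E$. We use Lemma~\ref{lem:cap} with a field equal to $\varphi(x')e_d$ near the graphs. The volume terms cancel, and
\[
\int\bigg(\frac{\nabla\psi_E}{\sqrt{1+|\nabla\psi_E|^2}}-\frac{\nabla\psi_F}{\sqrt{1+|\nabla\psi_F|^2}}\bigg)\cdot\nabla\varphi\dd x'=0.
\]
So $\psi_E-\psi_F\ge0$ solves a linear uniformly elliptic equation in divergence form and vanishes at a point. By the strong maximum principle \cite[Theorem 8.19]{GT}, it vanishes identically. Therefore $S_E\cap S_F\cap\Omega$ is open and closed in both $S_E\cap\Omega$ and $S_F\cap\Omega$.

Suppose first that these two hypersurfaces coincide. Then $D\chi_E=D\chi_F$, so either $F=E$, or $F=\emptyset$ and $E=\Omega$. The second case would give $\lambda|\Omega|-1=J_\rho(\Omega)=J_\rho(\emptyset)=0$, which (B) excludes.

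Otherwise, for one labelling $\{A,A'\}=\{E,F\}$, there is a connected component $\Sigma$ of $S_A$ with $\Sigma\cap\Omega\cap\partial A'=\emptyset$. Near each point of $\Sigma\cap\Omega$ the function $\chi_{A'}$ is constant, so $L_A=L_{A'}=0$ on fields supported there. Thus $H_A=-\lambda$ on $\Sigma\cap\Omega$. Since $\Sigma$ meets $\partial\Omega$ orthogonally, Schauder theory shows that it is smooth up to its boundary. It remains to rule out such a component.

\emph{Step 4: instability.} Let $\eta\ge0$ be smooth with compact support in $\Sigma$; the support may meet $\partial\Omega$. Extend $\eta\nu_A$ to a smooth field $\xi\in\T$ vanishing on the rest of $\partial^*A$. Since $\xi\cdot D\chi_A\le0$, we have $\Phi_s(A)\supset A$ for $s\ge0$. As $\rho\ge0$, minimality gives
\[
\phi(s):=P(\Phi_s(A))+\lambda|\Phi_s(A)|\ge\phi(0)\qquad\text{for }s\ge0.
\]
Also $\phi'(0)=\int_\Sigma(H_A+\lambda)\eta=0$. The second variation formula for free boundary hypersurfaces of constant mean curvature \cite{RV,SZ} now yields
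\[
0\le\phi''(0)=\int_\Sigma\big(|\nabla_\Sigma\eta|^2-|\mathrm{II}_\Sigma|^2\eta^2\big)\dd\Hd-\int_{\Sigma\cap\partial\Omega}\mathrm{II}_{\partial\Omega}(\nu_A,\nu_A)\,\eta^2\dd\mathcal H^{d-2}.
\]
By convexity $\mathrm{II}_{\partial\Omega}\ge0$, and $|\mathrm{II}_\Sigma|^2\ge\lambda^2/(d-1)$. So
\[
\frac{\lambda^2}{d-1}\int_\Sigma\eta^2\dd\Hd\le\int_\Sigma|\nabla_\Sigma\eta|^2\dd\Hd.
\]
If $Z=\emptyset$, the choice $\eta=1$ is a contradiction. If not, cover $Z$ by finitely many balls with $\sum r_i^{d-3}<\varepsilon$, and cut off the constant $1$ on the doubled balls. The area bound of Step 2 makes the right-hand side at most $C\varepsilon$, and $\varepsilon\to0$ gives the same contradiction. Hence $F=E$. \qed

\begin{remark}
The interior parts of Steps 1 and 2 do not use convexity. So if $m>(d-1)/2$, the interface of the solution in Theorem~\ref{thm:main} is, for a.e.\ $t$, a $C^1$ hypersurface in $\Omega$ outside a closed set of dimension at most $d-8$.
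\end{remark}

\section{Proof of Theorem~\ref{thm:examples}: oscillating phases}\label{sec:examples}

In both cases we find densities $\rho^h_n$ such that $(\rho^h_n,\emptyset)$ and $(\rho^h_n,U)$ are both steps from $\rho^h_{n-1}$. Choosing $E^h_n=\emptyset$ for even $n$ and $E^h_n=U$ for odd $n$ then proves the theorem.

\subsection{The case $\lambda|\Omega|=1$}
Take $\rho_0\equiv\lambda$ and $U=\Omega$. Let $(\rho,E)$ be a step of length $h$ from $\rho_0$, and put $\mathcal D(s)=f(s)-f(\lambda)-f'(\lambda)(s-\lambda)\ge0$. Comparison with $(\rho_0,\emptyset)$ gives
\begin{equation}\label{eq:res}
\frac1{2h}W_2^2(\rho,\rho_0)+\int_\Omega\mathcal D(\rho)\dd x+P(E)\le\int_E(\rho-\lambda)\dd x\le1.
\end{equation}
Let $A$ be the smaller of $E$ and $\Omega\setminus E$. Since $\rho-\lambda$ has mean zero and $|s-\lambda|\le\mathcal D(s)+C$, we obtain $P(E)\le C|A|$. By the relative isoperimetric inequality, either $|A|=0$ or $P(E)\ge c>0$, with $c$ independent of $h$.

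As $h\to0$, \eqref{eq:res} shows that $\rho\rightharpoonup\lambda$ in $L^1$, while $\chi_E$ stays in a compact subset of $L^1$. So $\int_E(\rho-\lambda)\to0$, and the second alternative is impossible for small $h$. Then \eqref{eq:res} gives $\rho=\rho_0$. The pairs $(\rho_0,\emptyset)$ and $(\rho_0,\Omega)$ have the same energy, so both are steps.

\subsection{A dumbbell}
Let $d=m=2$. Join a disc slightly larger than $B_1$ to a second disc by a thin channel, and round the corners. This gives a smooth domain $\Omega$ with $|\Omega|>4$, containing a set $U_0\supset B_1$ with $P(U_0)+|U_0|/4<1$. The function
\[
\kappa(\lambda):=\min\{P(F)+\lambda|F|:B_{1/2}\subset F\subset\Omega\}
\]
is continuous, with $\kappa(1/4)<1\le\kappa(4/\pi)$. Fix $\lambda\in(1/4,4/\pi]$ with $\kappa(\lambda)=1$, and let $U$ be a minimizer. Then $\lambda|\Omega|>1$. For every $\beta\in K$ vanishing outside $B_{1/2}$ we have $J_\beta(U)=J_\beta(\emptyset)=0$.

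We claim that, if in addition $\beta\le12$, then
\begin{equation}\label{eq:ex1}
J_\rho(F)\ge-\|\rho-\beta\|_{L^2}^2\qquad\text{for all }\rho\in K\text{ and }F\subset\Omega.
\end{equation}
This is clear if $P(F)\ge1$. Let $P(F)<1$. A nonconstant indicator function on a circle has variation at least $2$. By slicing, there is $s\in(1/2,1)$ such that almost all points of $\partial B_s$ have density $1$ for $F$, or almost all have density $0$. Put $G=B_s\setminus F$ in the first case and $G=B_s\cap F$ in the second. In both cases $P(G)\le P(F)<1$, so the isoperimetric inequality gives $P(G)\ge P(G)^2\ge4\pi|G|$.

In the first case $P(F)=P(F\cup B_s)+P(G)$, and so
\[
J_\rho(F)\ge\kappa(\lambda)-1+P(G)-\lambda|G|\ge0.
\]
In the second case we use $\rho\le\beta+\frac14+(\rho-\beta)^2$ and obtain
\[
J_\rho(F)\ge(4\pi-12)|G|+(\lambda-\tfrac14)|F|-\|\rho-\beta\|_{L^2}^2.
\]
This proves \eqref{eq:ex1}.

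Now consider the Barenblatt profiles
\[
\beta_n(x):=\frac2{\pi s_n^2}\Big(1-\frac{|x|^2}{s_n^2}\Big)_+,\qquad s_0=\frac14,\qquad s_n-s_{n-1}=\frac{8h}{\pi s_n^3},\quad s_n>0.
\]
For $T=10^{-3}$, $h\le T/2$ and $nh\le T+h$, we have $s_n\le1/2$ and $\beta_n\le32/\pi<12$. Let $\theta=s_{n-1}/s_n$. The map $x\mapsto\theta x$ sends $\beta_n$ to $\beta_{n-1}$, and
\[
|x-y|^2\ge(1-\theta)|x|^2+(1-\theta^{-1})|y|^2,
\]
with equality when $y=\theta x$. Moreover $(1-\theta)/(2h)=4/(\pi s_n^4)$. Therefore the functional $\mathcal G(\rho)=\frac1{2h}W_2^2(\rho,\beta_{n-1})+\int\rho^2$ satisfies
\[
\mathcal G(\rho)-\mathcal G(\beta_n)\ge\|\rho-\beta_n\|_{L^2}^2+\int_\Omega\Big(2\beta_n+\frac{4|x|^2}{\pi s_n^4}\Big)(\rho-\beta_n)\dd x\ge\|\rho-\beta_n\|_{L^2}^2.
\]
The last inequality holds because the first factor in the integral is constant on the support of $\beta_n$ and larger elsewhere. Adding \eqref{eq:ex1} gives $\mathcal G(\rho)+J_\rho(F)\ge\mathcal G(\beta_n)$ for all $\rho$ and $F$. Hence $(\beta_n,\emptyset)$ and $(\beta_n,U)$ are both steps from $\beta_{n-1}$, and we take $\rho^h_n=\beta_n$. \qed

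\appendix

\section{Locality of mean curvature and almost minimizers}

\begin{theorem}[{\cite[Theorem 1]{Menne}}]\label{thm:Menne}
Let $V$ be an integral varifold in an open subset of $\R^d$ whose first variation is a Radon measure. Then $\|V\|$-almost all points lie on countably many $C^2$ submanifolds of the dimension of $V$. On each of them, the classical mean curvature vector agrees $\|V\|$-a.e.\ with the generalized mean curvature vector of $V$.
\end{theorem}

Two $C^2$ hypersurfaces have the same mean curvature vector at $\Hd$-a.e.\ point of their intersection. So if the varifolds of two reduced boundaries satisfy the hypothesis, their generalized mean curvature vectors agree $\Hd$-a.e.\ on the intersection. This is the form used in Lemma~\ref{lem:cap}.

\begin{theorem}[{\cite[Theorem 1.1]{Simmons}}]\label{thm:Simmons}
Let $\alpha\in(0,1)$, and let $\mathbf a$ be a symmetric, uniformly elliptic, $\alpha$-H\"older continuous matrix field. Put
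\[
P_{\mathbf a}(G;B)=\int_{B\cap\partial^*G}(\nu_G\cdot\mathbf a\,\nu_G)^{1/2}\dd\Hd.
\]
Let $A$ have locally finite perimeter in an open set $O\subset\R^d$, normalized so that $\partial A=\operatorname{spt}|D\chi_A|$. Suppose that
\[
P_{\mathbf a}(A;B_r)\le P_{\mathbf a}(G;B_r)+Cr^{d-1+\alpha}
\]
whenever $G\triangle A\Subset B_r\subset O$ and $r<r_0$. Then, in $O$, the boundary $\partial A$ is a $C^{1,\alpha/4}$ hypersurface outside a relatively closed set. This set is empty if $d\le7$ and has Hausdorff dimension at most $d-8$ otherwise.
\end{theorem}

The perimeter of a Riemannian metric $\mathbf g$ corresponds to $\mathbf a=(\det\mathbf g)\,\mathbf g^{-1}$.

\begin{thebibliography}{99}
\bibitem{Luckhaus} S.~Luckhaus. Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature. \emph{European J. Appl. Math.} 1 (1990), 101--111.
\end{thebibliography}

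\end{document}
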